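\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ngap}{\mathrm{ngap}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{rem}{Remark}[section]

\title{Quantum Programs without Entanglement\\ Are Hard to Simulate}
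\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jozsa and Linden asked whether a quantum computation whose mixed state is separable after every step can be efficiently simulated classically. We show that, in their model and with their definition of simulation, the answer is negative unless the polynomial hierarchy collapses. Our \textit{technical contributions} are: (1) every quantum circuit can be reproduced exactly, on a flagged event, by two-qubit operations that keep all qubits fully separable, so that post-selected separable programs decide PP; (2) every Clifford circuit with magic-state inputs can be sampled exactly with never more than four qubits entangled together; and (3) it can be sampled to inverse-polynomial error by registers of logarithmically many qubits that stay fully separable. Under a conjecture of Bremner, Montanaro and Shepherd, the programs in (2) and (3) are hard to simulate even with constant error. Two \textit{conceptual challenges} have to be met: (i) the noise that removes entanglement must not hide the result; and (ii) a state prepared as a mixture of products must also be a mixture of other products, which survive the rest of the computation. As an \textit{application}, we obtain an unconditional advantage over constant-depth classical circuits from particles of constant dimension that are never entangled. Whether separable programs decide a language outside BPP with bounded error remains open.
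\end{abstract}

\section{Introduction}\label{intro}

For computations on pure states, the role of entanglement has been understood for over two decades. Jozsa and Linden \cite{JL} proved that such a computation has an efficient classical simulation if its state always factorises into blocks of bounded size, and Vidal \cite{Vidal} proved the same for polynomially bounded Schmidt rank. Neither argument covers a separable mixed state, which is a mixture of products and may need exponentially many parameters. Jozsa and Linden therefore asked whether a computation that is separable at every stage can be efficiently simulated, and suggested that it cannot. The question is also one of Aaronson's ten semi-grand challenges \cite{Aar-list}.

\medskip

\textbf{What Is Known about Mixed States?} Earlier work has approached the question from four directions:
\begin{itemize}
\item All states near the maximally mixed state are separable \cite{Braunstein,GB}. Biham et al.\ \cite{BBKM} used such states to gain an exponentially small advantage for a fixed number of oracle calls.

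\item Efficient simulations are known under stronger restrictions. Harrow and Nielsen \cite{HN} treat gates that preserve the separability of \textit{every} state, and Cable and Browne \cite{CB} treat a large class of computations without discord.

\item Hardness is known for models with little entanglement. Van den Nest \cite{VdN} showed that states close to a product state suffice for universal computation, and Fujii et al.\ \cite{Fujii} showed that the one clean qubit model is hard to sample with multiplicative error. Both models do pass through entangled states.

\item Yoganathan and Cade \cite{YC} conjectured that all separable computations can be simulated, and also that the usual post-selection argument for hardness \cite{BJS} cannot be carried out for any separable class of circuits. They gave a simulation for the one clean qubit case, in whose proof Mansell \cite{Mansell} has recently found a gap.
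\end{itemize}

\textbf{Aims of the Paper}: We answer the question as Jozsa and Linden defined it. Their model allows trace-preserving completely positive maps on two qubits, and their simulator must reach error $\eta$ in time polynomial in the input size and $\log(1/\eta)$. Some complexity assumption is unavoidable, since every quantum computation has such a simulator if $\mathrm{P}=\mathrm{PSPACE}$. Because exponential precision is a strong demand, we also determine conditions under which hardness survives for constant error.

\medskip

\textbf{The Method of Ying, Zhou and Li}: Our starting point comes from program verification. The rule for disjoint parallel composition in \cite{YZL} only yields tensor products of predicates, and its authors reach entangled predicates by two devices. The first adds a multiple of the identity to make a predicate separable, and then cancels it by linearity. The second, which underlies their completeness theorems, pairs each variable with a maximally entangled auxiliary copy. Each component is then described by its own Choi operator, and entanglement between components is introduced afterwards by an operation on the auxiliary variables. We apply both devices to the states of a running program.

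\medskip

\textbf{Major Challenges}:
\begin{itemize}
\item \textit{Noise hides the result}: A proof can subtract a multiple of the identity, but a machine cannot. After dilution with enough white noise, all output probabilities are nearly equal, and approximating them multiplicatively is trivial.

\item \textit{Two decompositions are needed}: If one efficiently samplable decomposition into products stays product throughout, a classical computer can follow it. So a hard program must be prepared in one decomposition and owe its later separability to another. Choi states give two decompositions, but their products are taken over different partitions of the qubits. Separability refers to one fixed partition.
\end{itemize}

\textbf{Technical Contributions of the Paper}:
\begin{itemize}
\item We replace white noise by separable noise that vanishes on the outcome of interest. This gives fully separable qubit programs that reproduce any quantum circuit after post-selection (Theorem \ref{thm-qubit}). They have no efficient simulation unless the polynomial hierarchy collapses (Corollary \ref{cor-JL}). This is a hardness result of the kind that \cite{YC} conjectured to be impossible, in a model where bits may be erased.

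\item We show that a randomised product of Choi states is also a mixture of products of Bell pairs. Hence mixtures of four-qubit blocks can sample any Clifford circuit with magic-state inputs, with no post-selection (Theorem \ref{thm-four}).

\item We encode a qubit into two registers so that it may equally be regarded as lying in either one, with no entanglement between them (Proposition \ref{prop-shared}). This reconciles the two partitions (Theorem \ref{thm-main}). With registers of $O(\log n)$ qubits we obtain hardness for constant error, under an average-case conjecture (Theorem \ref{thm-hard}). With registers of constant size we obtain an unconditional advantage in depth (Theorem \ref{thm-depth}).
\end{itemize}

All these results concern sampling or relation problems. We do not settle the version of the question in which one output probability is to be estimated to inverse-polynomial accuracy, which is the version in the simulation conjecture of \cite{YC}. We also do not prove hardness for constant error on fully separable \textit{qubits}.

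\medskip

\textbf{Organisation of the Paper}: Section \ref{sec-model} fixes the model. Section \ref{sec-qubit} treats separable programs on qubits. Section \ref{sec-aux} introduces auxiliary variables and the two decompositions, and Section \ref{sec-transfer} removes the remaining entanglement. Section \ref{sec-case} is a case study on shallow circuits, and Section \ref{sec-con} lists open problems. The longer calculations are in the Appendices.

\section{Separable Quantum Programs}\label{sec-model}

A \textit{channel} is a trace-preserving completely positive map. We write $\Ex$ for a uniform average, and $\psi$ for the projector onto a unit vector $\ket{\psi}$. For $m=(m_1,m_2)\in\F_2^2$ we put
$$\sigma_m=X^{m_1}Z^{m_2},\qquad \ket{\Phi}=\tfrac{1}{\sqrt2}(\ket{00}+\ket{11}),\qquad \ket{B_m}=(\sigma_m\otimes I)\ket{\Phi}.$$
The magic states are $\ket{T}=(\ket0+e^{i\pi/4}\ket1)/\sqrt2$ and $\ket{\mathit{CCZ}}=8^{-1/2}\sum_{a,b,c}(-1)^{abc}\ket{abc}$. Errors between distributions are measured in total variation distance.

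\subsection{Syntax and Semantics}

\begin{defn}[Syntax] Each quantum variable has a finite-dimensional state space. Programs are generated by
$$P::=\ \overline q:=\cE[\overline q]\ \mid\ P_1;P_2,$$
where $\overline q$ lists one or two variables and $\cE$ is a channel on them. The local dimension of a program is the largest dimension of its variables. Its depth is the number of layers when its statements are grouped into layers acting on disjoint variables.
\end{defn}

Every variable starts in $\ket0$, except that some qubits may hold an input string. At the end, designated variables are measured in the computational basis. We write $\rho_j$ for the density operator of \textit{all} variables after $j$ statements. Classical bits, including coins, are variables too, and remain part of $\rho_j$ until they are reset.

\begin{defn}[Separability]
\begin{enumerate}
\item A program is separable if, for every input and every $j$, $\rho_j$ is a mixture of tensor products of states of the individual variables.
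\item A program on qubits has entanglement depth at most $c$ if every $\rho_j$ is a mixture of tensor products of states on at most $c$ qubits each.
\end{enumerate}
\end{defn}

Let $\cG$ be the finite set consisting of the reset $q:=\ket0$ of a qubit, the measurement $\rho\mapsto\sum_b\proj b\rho\proj b$, the gates $X,Z,H,S^{\pm1},T^{\pm1},X^{\pm1/2}$, and the controlled versions of these gates. A \textit{qubit program} is a program over $\cG$.

\subsection{Classical Simulation}

\begin{defn}[Efficient Simulation \cite{JL}]\label{def-sim} A uniform family of polynomial-size programs can be efficiently simulated if a classical algorithm with fair coins, given an input $x$ and $\eta>0$, halts within $\mathrm{poly}(|x|,\log(1/\eta))$ steps and samples the output distribution with error at most $\eta$.
\end{defn}

We use Stockmeyer's theorem \cite{Stockmeyer} in the following form. The probability that a given polynomial-time randomised algorithm produces a given output can be estimated, to any inverse-polynomial relative error and with exponentially small failure probability, in randomised polynomial time with an NP oracle.

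\subsection{Classical Control}

The next lemma allows us to describe the classical parts of our programs informally.

\begin{lem}\label{lem-control} Consider a classical circuit with fair coins that acts on some work qubits only by measuring them, resetting them, and applying one-qubit gates of $\cG$ controlled by its bits. It can be written as a separable qubit program with constant-factor overhead. Its bits may be reset at any time.
\end{lem}

\begin{proof} A coin is $H$ followed by a measurement. A Toffoli gate is a product of five controlled gates of $\cG$, and on a basis input the control of each of them is in a basis state \cite{Barenco}. Regard a reset as a measurement followed by a conditional flip, and fix the outcomes of all measurements. Along this branch every two-qubit gate has its control in a basis state, so it acts on its target alone, and the state remains a pure product. Each $\rho_j$ is the average over the branches.
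\end{proof}

\section{Separable Programs on Qubits}\label{sec-qubit}

In this section we adapt the first device of \cite{YZL}. The identity is replaced by $I-f$, where $f$ is the projector onto a stabiliser state.

\subsection{Noise That Avoids One Outcome}

\begin{lem}\label{lem-pauli} Let $g\neq\pm I$ be a Hermitian Pauli operator on $N$ qubits. Then $(I-g)/2^N$ is a mixture of products of one-qubit Pauli eigenstates, and this mixture can be sampled with fair coins in polynomial time.
\end{lem}

\begin{proof} Choose an eigenbasis for each tensor factor of $g$, using the computational basis for the identity factors. Then $(I-g)/2^N$ is the uniform mixture of the product basis vectors with eigenvalue $-1$. They are singled out by one parity condition.
\end{proof}

\begin{lem}[Cancellation]\label{lem-cancel} Let $f$ be an $N$-qubit pure stabiliser state with stabiliser group $\mathcal S$, and let $\psi$ be any $N$-qubit state. Put $\langle g\rangle=\tr(g\psi)$ and $p=\tr(f\psi)$. Then
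\begin{equation}\label{eq-cancel}
\Ex_{g\in\mathcal S}\big[g\psi g+(1+\langle g\rangle)(I-g)\big]=pI+\Ex_{g\in\mathcal S}(I-g)=pI+(I-f).
\end{equation}
\end{lem}

\begin{proof} Expand $\psi=2^{-N}\sum_P\tr(P\psi)P$ in Pauli operators. Averaging over conjugation by $\mathcal S$ keeps exactly those $P$ that commute with all of $\mathcal S$. Up to sign, these are the $2^N$ elements of $\mathcal S$. Hence $\Ex_g\, g\psi g=\Ex_g\langle g\rangle g$, which cancels the term $-\Ex_g\langle g\rangle g$. What remains is $\Ex_g\langle g\rangle I+\Ex_g(I-g)$. Finally $\Ex_g\, g=f$, so $\Ex_g\langle g\rangle=p$.
\end{proof}

If $\psi$ is a product state, the left side of (\ref{eq-cancel}) is a recipe for preparing product states, and it does not involve $p$. The middle expression is a second decomposition, and it keeps its form under every Clifford gate. The right side gives weight exactly $p$ to the outcome $f$.

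\subsection{Universality under Post-Selection}

\begin{thm}[Post-Selected Universality]\label{thm-qubit} Let $Q$ be a circuit on $n$ qubits over $\{H,S,\mathrm{CNOT},T\}$ with $t$ gates $T$, and let $N=n+t$. One can construct in polynomial time a separable qubit program which, on input $x\in\{0,1\}^n$, outputs each $y\in\{0,1\}^n$ with probability exactly
$$2^{-2N-2}\,|\bra yQ\ket x|^2,$$
and otherwise outputs a failure symbol.
\end{thm}

\begin{proof} A CNOT from a qubit onto a fresh copy of $\ket T$, followed by the projection of that copy on $\bra0$, acts on the qubit as $T/\sqrt2$. Replacing each $T$ gate by such a CNOT gives a Clifford circuit $C$ on $N$ qubits. With $\ket\psi=\ket x\ket T^{\otimes t}$ and $\tilde y=y0^t$, we have
$$p_y:=|\bra{\tilde y}C\ket\psi|^2=2^{-t}|\bra yQ\ket x|^2.$$
The program is shown in Figure \ref{fig-qubit}. It has a register $\overline q$ of $N$ qubits and a bit $\mathit{flag}$, initially $0$.

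\begin{figure}[h]\centering
\fbox{\begin{minipage}{0.92\textwidth}
\begin{enumerate}
\item Draw $y\in\{0,1\}^n$, $z\in\{0,1\}^N$ and $c\in\{0,1\}$ uniformly. Compute the Pauli operator $g=(-1)^{z\cdot\tilde y}\,C^\dag Z^zC$.
\item If $c=0$, then with probability $2^{-N-1}$ set $\mathit{flag}:=1$ and prepare $g\psi g$ in $\overline q$.
\item If $c=1$ and $z\neq0$, then with probability $(1+\langle g\rangle)/2$ set $\mathit{flag}:=1$ and prepare $(I-g)/2^N$ in $\overline q$.
\item If $\mathit{flag}=0$, prepare $I/2^N$ in $\overline q$.
\item Reset every variable except $y$, $\mathit{flag}$ and $\overline q$.
\item Apply the gates of $C$ to $\overline q$, one at a time.
\item Measure $\overline q$. If $\mathit{flag}=1$ and the result is $\tilde y$, output $y$. Otherwise fail.
\end{enumerate}
\end{minipage}}
\caption{A Separable Qubit Program for Circuit $Q$.}\label{fig-qubit}
\end{figure}

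\textit{Steps 1--5.} Conjugating a Pauli operator by $C$ is a polynomial-time classical computation. The state $g\psi g$ is a product, and Lemma \ref{lem-pauli} handles $(I-g)/2^N$. For the biased coin in step 3, prepare $\psi$ on scratch qubits, measure each of them in the eigenbasis of the corresponding factor of $g$, and multiply the eigenvalues and the sign of $g$. The result is $+1$ with probability $(1+\langle g\rangle)/2$. So these steps are separable by Lemma \ref{lem-control}.

\textit{Step 6.} Fix $y$. Then $g$ is uniform in the stabiliser group $\mathcal S$ of $C^\dag\ket{\tilde y}$. After step 5, the part of the state of $\overline q$ with $\mathit{flag}=0$ is a multiple of $I$, and step 6 does not change it. The part with $\mathit{flag}=1$ is $2^{-N-2}$ times the left side of (\ref{eq-cancel}); omitting $z=0$ in step 3 makes no difference, because then $I-g=0$. If $C_j$ is the product of the first $j$ gates of $C$, this part becomes
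$$2^{-N-2}\Big[p_yI+\Ex_{g\in\mathcal S}\big(I-C_jgC_j^\dag\big)\Big].$$
Each $C_jgC_j^\dag$ is a Hermitian Pauli operator other than $-I$, so this is separable by Lemma \ref{lem-pauli}. All other variables are classical. Hence the whole state is separable after every gate.

\textit{Step 7.} One-qubit measurements preserve separability, and the rest is classical computation. Just before this step the flagged part is $2^{-N-2}[p_yI+I-\proj{\tilde y}]$. So $y$ is output with probability $2^{-n}\cdot2^{-N-2}p_y=2^{-2N-2}|\bra yQ\ket x|^2$.
\end{proof}

\subsection{The Question of Jozsa and Linden}

The passage from Theorem \ref{thm-qubit} to hardness follows the pattern of \cite{FGHP,BJS,Fujii}.

\begin{cor}\label{cor-JL}
\begin{enumerate}
\item With post-selection, uniform families of polynomial-size separable qubit programs decide exactly the languages in $\mathrm{PP}$.
\item There is such a family, with one output bit, that cannot be efficiently simulated unless the polynomial hierarchy collapses to its third level. The same holds for polynomial-time sampling within a constant multiplicative factor.
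\end{enumerate}
\end{cor}

\begin{proof} (1) Conditioned on not failing, the program of Theorem \ref{thm-qubit} has the output distribution of $Q$. So the claim follows from $\mathrm{PostBQP}=\mathrm{PP}$ \cite{Aar-PP}.

(2) Take a $\mathrm{C_=P}$-complete language. There is a polynomial-time predicate $F$ such that $x$ is in the language exactly when
$$a(x)=2^{-k}\sum_{w\in\{0,1\}^k}(-1)^{F(x,w)}$$
is zero, where $k=\mathrm{poly}(|x|)$. Let $Q$ apply Hadamard gates to $w$, compute $F$ reversibly, apply $Z$ to the result, uncompute, and apply the Hadamard gates again. This is exactly a circuit over $\{H,S,\mathrm{CNOT},T\}$, and $\bra{x0\cdots0}Q\ket{x0\cdots0}=a(x)$. Run the program of Theorem \ref{thm-qubit} on $x0\cdots0$, and accept if it outputs the same string. The acceptance probability is $0$ if $a(x)=0$, and at least $\mu=2^{-2N-2-2k}$ otherwise.

A simulator with $\eta=\mu/4$ runs in polynomial time. It accepts with probability at most $\mu/4$ in the first case and at least $3\mu/4$ in the second. Stockmeyer's theorem then gives $\mathrm{C_=P}\subseteq\mathrm{BPP}^{\mathrm{NP}}$. A multiplicative sampler gives the same inclusion, since one NP query decides whether it ever accepts. Toda and Ogiwara \cite{TO} proved $\mathrm{PH}\subseteq\mathrm{BPP}^{\mathrm{C_=P}}$. Hence $\mathrm{PH}\subseteq\mathrm{BPP}^{\mathrm{NP}}\subseteq\Sigma_3^p$.
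\end{proof}

\begin{rem} The flagged event is exponentially rare. So Corollary \ref{cor-JL} says nothing against a simulator that is allowed constant error, or exponential time with exponentially small probability. The programs of the next two sections do not rely on a rare event.
\end{rem}

\section{Auxiliary Variables and Bounded Entanglement}\label{sec-aux}

We now adapt the second device of \cite{YZL}. Every gate is treated as a separate parallel component and is applied to halves of maximally entangled pairs. Joining the components by Bell measurements is gate teleportation \cite{GC}, which Terhal and DiVincenzo \cite{TD} used to reduce depth. Here it serves to reduce entanglement.

\subsection{The Network of a Circuit}

\begin{defn} A magic circuit $K$ on $n$ qubits starts in a tensor product of blocks $\ket0$, $\ket T$ and $\ket{\mathit{CCZ}}$, applies one- and two-qubit Clifford gates, and measures all qubits in the computational basis.
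\end{defn}

The \textit{nodes} of $K$ are its input blocks, its gates and its $n$ final measurements. A \textit{wire} is the stretch of a qubit line between two consecutive nodes, and $W$ is the set of wires. To each wire $w$ we assign two qubits, called its \textit{ends}. The end $w^-$ belongs to the node where $w$ starts, and $w^+$ to the node where it finishes. Each node $v$ owns at most four ends, on which we define a state $\ket{\alpha_v}$:
\begin{itemize}
\item for an input block, the state of that block;
\item for a gate $G$ on $j$ qubits, $(I\otimes G)\ket\Phi^{\otimes j}$, with the first halves on the incoming wires and the second halves on the outgoing wires;
\item for a final measurement, $\ket0$.
\end{itemize}
Let $\ket\alpha=\bigotimes_v\ket{\alpha_v}$. For $m\in(\F_2^2)^W$, put
$$\ket{B_m}=\bigotimes_{w\in W}\ket{B_{m_w}}_{w^-w^+},\qquad p(m)=|\langle B_m|\alpha\rangle|^2.$$
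Insert $\sigma_{m_w}$ on every wire $w$ of $K$ and commute these operators to the end of the circuit. Let $L(m)\in\F_2^n$ be the $X$-part of the resulting Pauli operator. The map $L$ is linear and computable in polynomial time. It is onto, as one sees from the last wire of each qubit.

\begin{lem}\label{lem-frame} If $m$ has distribution $p$, then $L(m)$ has the output distribution of $K$.
\end{lem}

\begin{proof} For any one-qubit vector $\ket\chi$ and any $s\in\F_2^2$,
$$\bra{B_s}_{12}\,\ket\chi_1\ket\Phi_{23}=\tfrac12\big(\sigma_s^\dag\ket\chi\big)_3,\qquad \bra{B_s}_{12}\,\ket\chi_1\ket0_2=\tfrac1{\sqrt2}\bra0\sigma_s^\dag\ket\chi.$$
By linearity these identities also apply when qubit $1$ is part of a larger system. Apply them to the wires in temporal order. Up to a factor independent of $m$, $\langle B_m|\alpha\rangle$ is the amplitude of $0^n$ in the circuit with $\sigma_{m_w}^\dag$ inserted on each wire. Hence $p(m)$ is proportional to the probability that $K$ outputs $L(m)$. All fibres of $L$ have the same size, and the claim follows.
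\end{proof}

\subsection{Two Decompositions of One State}

For $u\in(\F_2^2)^W$, apply $\sigma_{u_w}$ to both ends of every wire $w$. This turns $\alpha$ into a product $\bigotimes_v\alpha_v^u$, where $\alpha_v^u$ depends only on the $u_w$ with $w$ incident to $v$.

\begin{lem}\label{lem-two}
\begin{equation}\label{eq-two}
\Ex_u\bigotimes_v\alpha_v^u=\sum_mp(m)\bigotimes_{w\in W}B_{m_w}.
\end{equation}
\end{lem}

\begin{proof} The four Bell states are joint eigenvectors of the operators $\sigma_s\otimes\sigma_s$, and their eigenvalues are the four distinct characters of $s\in\F_2^2$. So averaging over $u$ deletes exactly the off-diagonal entries of $\alpha$ in the basis $\{\ket{B_m}\}$.
\end{proof}

The left side of (\ref{eq-two}) is a mixture of products over the nodes, and is easy to sample. The right side is a mixture of products over the wires, and its weights already contain the output of $K$.

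\begin{exam} The smallest instance of this phenomenon is Smolin's state \cite{Smolin}. Take two nodes in state $\Phi$, on qubits $12$ and $34$, and join them by wires $13$ and $24$. The same averaging gives
$$\Ex_s\,(B_s)_{12}\otimes(B_s)_{34}=\Ex_s\,(B_s)_{13}\otimes(B_s)_{24}.$$
\end{exam}

\begin{thm}[Entanglement Depth Four]\label{thm-four} For every magic circuit $K$ one can construct in polynomial time a qubit program of entanglement depth at most $4$ that has exactly the output distribution of $K$.
\end{thm}

\begin{proof} Draw $u$. Prepare each $\alpha_v$ by gates inside node $v$, apply the Pauli operators under the control of $u$, and reset $u$. Throughout these steps the state is a mixture over $u$ of products over the nodes and the classical bits. At their end it is given by (\ref{eq-two}).

Now measure the two ends of each wire in the Bell basis, using a CNOT, a Hadamard gate and two measurements. Each of these operations acts inside one wire, so every term on the right side of (\ref{eq-two}) remains a product over the wires. The result $m$ has distribution $p$. Compute $L(m)$ classically and apply Lemma \ref{lem-frame}.
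\end{proof}

\section{Transferring Separability between Two Partitions}\label{sec-transfer}

The program of Theorem \ref{thm-four} need not be separable for any fixed grouping of its qubits into small variables. It needs the nodes as variables in its first half and the wires in its second half. We resolve this by letting each end belong to its node and to its wire at once.

\subsection{Shared Qubits}

\begin{defn}[Shared Qubit]\label{def-shared} A shared qubit of dimension $d$ and error $\delta$ consists of a finite set of keys $k$, channels $\cE_k$ from $\mathbb C^2$ to $\mathbb C^d$, states $\beta_k$ on $\mathbb C^d$, and a channel $\cR$ from $\mathbb C^d\otimes\mathbb C^d$ to $\mathbb C^2$, such that:
\begin{enumerate}
\item for every operator $\rho$,
\begin{equation}\label{eq-shared}
\Delta(\rho):=\Ex_k\,\cE_k(\rho)\otimes\beta_k=\Ex_k\,\beta_k\otimes\cE_k(\rho);
\end{equation}
\item $\cR\circ\Delta$ applies a random Pauli operator, which is the identity with probability at least $1-\delta$.
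\end{enumerate}
\end{defn}

In the first form of (\ref{eq-shared}) the qubit lies in the first register, and the second register is only classically correlated with it. In the second form the roles are exchanged. Because (\ref{eq-shared}) is an identity of linear maps, both forms remain valid when the qubit is entangled with other systems. States that are separable across two cuts and entangled across a third are the basis of entanglement distribution by separable carriers \cite{CVDC,MK}. We need in addition that the qubit can be recovered almost perfectly.

The construction uses qutrits, with arithmetic modulo $3$. For $h=(h_1,h_2)\in\mathbb Z_3^2$, let
$$V_h\ket x=e^{2\pi ih_2x/3}\ket{x+h_1},\qquad U\ket{x,y}=\ket{x+y,\,x-y},$$
and let $\cT(\xi)=\Ex_h\,(V_h\otimes V_{-h})\,\xi\,(V_h\otimes V_{-h})^\dag$.

\begin{lem}\label{lem-twirl} For every two-qutrit operator $\xi$,
$$U\,\cT(\xi)\,U^\dag=\tr_2\big(U\xi U^\dag\big)\otimes I/3,$$
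and $\cT(\xi)$ is invariant under exchanging the two qutrits.
\end{lem}

\begin{proof} We have $(V_h\otimes V_{-h})\ket{x,y}=e^{2\pi ih_2(x-y)/3}\ket{x+h_1,y-h_1}$. Hence $U(V_h\otimes V_{-h})U^\dag=I\otimes V_{(2h_1,h_2)}$. Averaging over all nine of these operators depolarises the second qutrit completely, which gives the formula. Conjugation by $U$ turns the exchange into the map $\ket{x,y}\mapsto\ket{x,-y}$, and this leaves the right side unchanged.
\end{proof}

Thus opposite random displacements erase which qutrit was which, and keep their sum. Now fix $\ket\beta=\frac45\ket0+\frac35\ket1$ and consider the complementary channels
$$\cN(\rho)=\tr_2\big[U(\rho\otimes\beta)U^\dag\big],\qquad \cN^c(\rho)=\tr_1\big[U(\rho\otimes\beta)U^\dag\big].$$
The channel $\cN$ is a discrete balanced beam splitter. Lami et al.\ \cite{Lami} discovered that a balanced bosonic beam splitter can have positive quantum capacity if its environment is an asymmetric superposition of this kind, and Bu and Jaffe \cite{BJ} studied discrete analogues. We verify our instance directly, using Siddhu's log-singularity argument \cite{Siddhu}.

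\begin{lem}\label{lem-coh} There is a qutrit state $\rho$ with $S(\cN(\rho))>S(\cN^c(\rho))$, where $S$ is the von Neumann entropy.
\end{lem}

\begin{proof} See Appendix \ref{app-coh}. \end{proof}

\begin{lem}\label{lem-code} For $0<\delta\le1/2$ there are $r=O(\log(1/\delta))$, a channel $\cE$ from one qubit to $r$ qutrits, and a channel $\cD$ back, such that
$$\|\cD\circ\cN^{\otimes r}\circ\cE-\id\|_\diamond\le\delta.$$
Their Choi matrices have entries in $\mathbb Q(i)$ and can be computed in time $\mathrm{poly}(1/\delta)$.
\end{lem}

\begin{proof} See Appendix \ref{app-code}. \end{proof}

\begin{prop}\label{prop-shared} For $0<\delta\le1/2$ there is a shared qubit of error $\delta$ whose dimension and number of keys are $\mathrm{poly}(1/\delta)$. It can be computed exactly, over $\mathbb Q(e^{2\pi i/12})$, in time $\mathrm{poly}(1/\delta)$.
\end{prop}

\begin{proof} Take $r$, $\cE$ and $\cD$ from Lemma \ref{lem-code}. A key is a pair $k=(s,h)$ with $s\in\F_2^2$ and $h\in(\mathbb Z_3^2)^r$. Write $V_h$ for the corresponding tensor product, and put
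$$\cE_k(\rho)=\proj s\otimes V_h\,\cE(\sigma_s\rho\sigma_s^\dag)\,V_h^\dag,\qquad \beta_k=\proj s\otimes V_{-h}\,\beta^{\otimes r}\,V_{-h}^\dag.$$
For fixed $s$, the average of $\cE_k(\rho)\otimes\beta_k$ over $h$ consists of two copies of $\proj s$ and the operator $\cT^{\otimes r}\big(\cE(\sigma_s\rho\sigma_s^\dag)\otimes\beta^{\otimes r}\big)$. By Lemma \ref{lem-twirl} it is invariant under exchanging the two registers. This proves (\ref{eq-shared}).

Let $\cR$ read $s$, apply $U$ to each of the $r$ pairs, discard the second qutrit of each pair, apply $\cD$, and undo $\sigma_s$. By Lemma \ref{lem-twirl} again, $\cR\circ\Delta$ is the Pauli twirl of $\cD\circ\cN^{\otimes r}\circ\cE$. The Pauli twirl of a channel applies a random Pauli operator, and the probability of the identity is the entanglement fidelity of the channel. Here that is at least $1-\delta$.
\end{proof}

Note that (\ref{eq-shared}) holds exactly. Only the recovery is approximate, so the programs below are exactly separable.

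\subsection{The Separable Program}

\begin{thm}[Separable Simulation of Magic Circuits]\label{thm-main} For every magic circuit $K$ and $0<\delta\le1$, one can construct in time $\mathrm{poly}(|W|,1/\delta)$ a separable program of local dimension $(2/\delta)^{O(1)}$ with the following output distribution. It is exactly that of $K$ with independent random Pauli errors on the wires, each different from the identity with probability at most $\delta$.
\end{thm}

\begin{proof} Take a shared qubit of error $\delta/2$ and dimension $d$ from Proposition \ref{prop-shared}. The program has one variable for each node and one for each wire, besides some classical bits:
\begin{itemize}
\item the variable $a_v$ has a slot $P_e\cong\mathbb C^d$ for each end $e$ owned by $v$;
\item the variable $b_w$ has two slots $P'_e,Q_e\cong\mathbb C^d$ for each of the ends $e=w^-,w^+$.
\end{itemize}
Each of these variables also has classical cells for the values $u_w$ and the keys $k_e$ that concern it, and $b_w$ has a cell for its result. A node owns at most four ends, so the local dimension is as claimed. The program is shown in Figure \ref{fig-main}. Every statement acts on one or two variables.

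\begin{figure}[h]\centering
\fbox{\begin{minipage}{0.92\textwidth}
\begin{enumerate}
\item Each $b_w$ draws $u_w$, $k_{w^-}$ and $k_{w^+}$ uniformly. For $e=w^\pm$ it copies $u_w$ and $k_e$ to the node that owns $e$.
\item Each $a_v$ prepares $\big(\bigotimes_e\cE_{k_e}\big)(\alpha_v^u)$ in its slots $P_e$. Each $b_w$ prepares $\beta_{k_e}$ in its slots $Q_e$.
\item Each variable resets its classical cells.
\item For each end $e$, the contents of $P_e$ and $P'_e$ are exchanged.
\item Each $b_w$ applies $\cR$ to $P'_eQ_e$ for $e=w^\pm$ and measures the two resulting qubits in the Bell basis. It keeps the result $\hat m_w$ and resets its slots.
\item Compute and output $L(\hat m)$.
\end{enumerate}
\end{minipage}}
\caption{A Separable Program for Magic Circuit $K$.}\label{fig-main}
\end{figure}

\textit{Steps 1--3.} For fixed $u$ and $k$, the state after every statement is a tensor product over the variables. So its average is separable.

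\textit{Changing the decomposition.} After step 3, the cells and the slots $P'_e$ are in state $\ket0$. The keys are independent of each other and of $u$. So, by the first form of (\ref{eq-shared}), the slots $P_eQ_e$ are in the state
$$\Delta^{\otimes2|W|}\Big(\Ex_u\bigotimes_v\alpha_v^u\Big).$$
By (\ref{eq-two}) and the second form of (\ref{eq-shared}), this equals
\begin{equation}\label{eq-switch}
\sum_mp(m)\;\Ex_k\ \bigotimes_e\big(\beta_{k_e}\big)_{P_e}\ \otimes\ \bigotimes_{w\in W}\Big[\big(\cE_{k_{w^-}}\otimes\cE_{k_{w^+}}\big)(B_{m_w})\Big]_{Q_{w^-}Q_{w^+}}.
\end{equation}
In every term of (\ref{eq-switch}), each slot $P_e$ is a tensor factor by itself, and each remaining factor lies inside a single variable $b_w$.

\textit{Steps 4--6.} Each exchange in step 4 therefore swaps two tensor factors, and every term stays a product over the variables. The statements of step 5 act on single variables. After them the state is diagonal in the computational basis, and step 6 is classical. Hence the program is separable.

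\textit{Output.} Given $m$, the variable $b_w$ measures the state $(\cR\circ\Delta)^{\otimes2}(B_{m_w})$. So $\hat m=m+\nu$, where the $\nu_w\in\F_2^2$ are independent of each other and of $m$, and $\Pr[\nu_w\ne0]\le\delta$. The output is $L(m)+L(\nu)$. By Lemma \ref{lem-frame}, $L(m)$ is distributed as the output of $K$. By the definition of $L$, adding $L(\nu)$ is exactly the effect of the errors $\sigma_{\nu_w}$ on the wires.
\end{proof}

Taking $\delta=\eta/|W|$ and applying the union bound, we obtain:

\begin{cor}\label{cor-log} Every magic circuit can be sampled with error $\eta$ by a separable program in which each variable fits into $O(\log(2|W|/\eta))$ qubits. The program, including the matrices of its statements, can be written down in time $\mathrm{poly}(|W|,1/\eta)$.
\end{cor}

\subsection{Hardness for Constant Error}

Variables of logarithmic size are small enough to be stored classically as explicit vectors. So any hardness in Corollary \ref{cor-log} comes from the mixture over products. As usual for constant error, we need an average-case assumption. For a polynomial $f:\F_2^n\to\F_2$, put $\ngap(f)=2^{-n}\sum_x(-1)^{f(x)}$.

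\begin{conj}[Bremner, Montanaro and Shepherd \cite{BMS}]\label{conj} It is $\#\mathrm P$-hard to approximate $\ngap(f)^2$ with relative error $1/4+o(1)$ for a $1/24$ fraction of the polynomials $f$ of degree at most $3$.
\end{conj}

Clifford circuits with magic-state inputs are known to be hard under conjectures of this type \cite{YJS}. We include a proof of the version that we need.

\begin{lem}\label{lem-stock} Assume Conjecture \ref{conj}. If a classical polynomial-time algorithm samples every magic circuit with error $1/1536$, then the polynomial hierarchy collapses to its third level.
\end{lem}

\begin{proof} See Appendix \ref{app-stock}. \end{proof}

\begin{thm}[Hardness for Constant Error]\label{thm-hard} Assume Conjecture \ref{conj}, and assume that the polynomial hierarchy does not collapse to its third level. Then neither of the following classes can be sampled with error $1/4000$ in classical polynomial time:
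\begin{enumerate}
\item qubit programs of entanglement depth at most $4$;
\item separable programs with $\mathrm{poly}(n)$ statements whose variables have $O(\log n)$ qubits each.
\end{enumerate}
\end{thm}

\begin{proof} Combine Lemma \ref{lem-stock} with Theorem \ref{thm-four} for (1), and with Corollary \ref{cor-log} at $\eta=1/4000$ for (2). The total error is at most $1/2000<1/1536$.
\end{proof}

\begin{rem}\label{rem-lower} The logarithmic size of a shared qubit is optimal up to a constant factor: always $\delta\ge1/(8d^2)$. To see this, put $G(\rho,\rho')=\tr[\Delta(\rho)\Delta(\rho')]$. Using one form of (\ref{eq-shared}) for each argument, $G$ is an average of products $\tr(M\rho)\tr(M'\rho')$ with $M,M'$ positive. Write $M=m_0I+\vec m\cdot\vec\sigma$, and similarly $M'$. For a uniformly random pure qubit state $\psi$, such a product has mean $m_0m_0'+\vec m\cdot\vec m'/3$ at $(\psi,\psi)$ and $m_0m_0'-\vec m\cdot\vec m'/3$ at $(\psi,\psi^\perp)$. Since $|\vec m\cdot\vec m'|\le m_0m_0'$,
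$$\Ex\,G(\psi,\psi^\perp)\ge\tfrac12\,\Ex\,G(\psi,\psi)\ge\frac1{2d^2}.$$
On the other hand, $\cR$ followed by a measurement distinguishes $\Delta(\psi)$ from $\Delta(\psi^\perp)$ with error at most $\delta$ on each. So their squared fidelity, which bounds $G(\psi,\psi^\perp)$, is at most $4\delta$.
\end{rem}

\section{Case Study: Shallow Circuits without Entanglement}\label{sec-case}

Bravyi, Gosset and K\"onig \cite{BGK} proved without any assumption that constant-depth quantum circuits outperform constant-depth classical circuits. Their algorithm is the one verified in \cite{YZL}, and the proof of its advantage rests on quantum nonlocality. We show that an advantage of this kind does not require entanglement between the variables at any time.

\subsection{The Noise-Tolerant Separation}

In a \textit{classically controlled} circuit or program, the positions of the operations are fixed, and each operation is selected by a bounded number of input bits. Noise is \textit{local stochastic} of rate $p$ if a random Pauli error occurs at each time step, and its support contains any given set of $j$ qubits with probability at most $p^j$.

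\begin{thm}[Bravyi, Gosset, K\"onig and Tomamichel \cite{BGKT}]\label{thm-BGKT} There are a constant $p_0>0$, relation problems $R_n$, and sets $\mathcal I_n$ of inputs, such that:
\begin{enumerate}
\item a classically controlled Clifford circuit of constant depth, applied to $\ket{0\cdots0}$ and followed by a measurement of all qubits, solves $R_n$ on every input with probability at least $0.99$ under local stochastic noise of rate at most $p_0$;
\item every probabilistic classical circuit of bounded fan-in that solves $R_n$ with probability exceeding $0.9$ on a uniform input from $\mathcal I_n$ has depth $\Omega(\log n/\log\log n)$.
\end{enumerate}
\end{thm}

\subsection{A Separable Implementation}

\begin{thm}[Unconditional Advantage]\label{thm-depth} There is a constant $D$ such that $R_n$ is solved on every input, with probability at least $0.99$, by a classically controlled separable program of constant depth and local dimension $D$, whose statements come from a fixed finite set.
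\end{thm}

\begin{proof} Apply Theorem \ref{thm-main} with $\delta=p_0$ to the circuit of Theorem \ref{thm-BGKT}(1). The local dimension is a constant, and only finitely many different statements occur. Independent Pauli errors of rate at most $p_0$ on the wires are local stochastic, which gives the success probability.

It remains to bound the depth. In steps 1--5 of Figure \ref{fig-main}, each variable takes part in a bounded number of statements, so each step fits into a bounded number of layers. The input enters these steps only through the choice of $\alpha_v$, which depends on the bits that select gate $v$. In step 6, an output bit is a parity of results on the wires in its backward light cone, with coefficients determined by the gates in that cone. The circuit has constant depth, so each cone has bounded size and each wire lies in a bounded number of cones. Hence step 6 is classically controlled and has constant depth too.
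\end{proof}

By Theorem \ref{thm-BGKT}(2), no classical circuit of bounded fan-in and constant depth can do the same. This does not conflict with the locality of separable states, because step 4 moves slots between variables before they are measured.

\section{Conclusion}\label{sec-con}

Separability at every step does not make a quantum computation efficiently simulable in the sense of Jozsa and Linden, unless the polynomial hierarchy collapses. In each of our programs, a state is prepared from one decomposition into products, the coins that selected the product are erased, and a second decomposition certifies the remaining steps. Three problems are left open.

\medskip

\textbf{\textit{1. Decision Problems}}: Can a separable program decide a language outside BPP with bounded error? Magic circuits become universal when later gates may depend on earlier measurements. However, Lemma \ref{lem-two} needs the measurement basis to be known when the state is prepared, so our method does not supply this adaptivity.

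\medskip

\textbf{\textit{2. Constant Error on Qubits}}: Does Theorem \ref{thm-hard}(2) hold with bounded local dimension, or even on qubits? By Remark \ref{rem-lower}, a shared qubit of bounded dimension leaves a constant rate of noise. That was harmless for the Clifford circuits of Section \ref{sec-case}, but we do not know how to remove it from magic states without adaptivity.

\medskip

\textbf{\textit{3. Unitary Programs}}: Our programs erase classical bits. Equivalently, they start from a classically correlated mixture of product states; in Theorem \ref{thm-qubit} all later gates, up to the final measurement, are unitary. The case of unitary gates on a single product of mixed states, which includes the one clean qubit model \cite{YC,Mansell}, is not covered.

\appendix

\section{Proof of Lemma \ref{lem-coh}}\label{app-coh}

\begin{proof} Write $a=4/5$ and $b=3/5$, and consider $\rho_t=(1-t)\beta+t\proj2$. From the definition of $U$,
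\begin{align*}
U\ket\beta\ket\beta&=\big(a^2\ket0+b^2\ket2\big)\ket0+ab\,\ket1\big(\ket1+\ket2\big),\\
U\ket2\ket\beta&=a\ket2\ket2+b\ket0\ket1.
\end{align*}
By the first line, $\cN(\beta)$ and $\cN^c(\beta)$ both have the three distinct eigenvalues $a^4+b^4=337/625$, $2a^2b^2=288/625$ and $0$. Their kernels are spanned by
$$\ket\gamma=\frac{b^2\ket0-a^2\ket2}{\sqrt{a^4+b^4}}\qquad\text{and}\qquad\ket{\gamma'}=\frac{\ket1-\ket2}{\sqrt2},$$
respectively. By the second line,
$$\cN(\proj2)=a^2\proj2+b^2\proj0,\qquad \cN^c(\proj2)=a^2\proj2+b^2\proj1.$$
Consequently
$$\lambda:=\bra\gamma\cN(\proj2)\ket\gamma=\frac{a^6+b^6}{a^4+b^4}=\frac{193}{337},\qquad \lambda':=\bra{\gamma'}\cN^c(\proj2)\ket{\gamma'}=\frac12.$$
By first-order perturbation of a simple eigenvalue, the smallest eigenvalues of $\cN(\rho_t)$ and $\cN^c(\rho_t)$ are $\lambda t+O(t^2)$ and $\lambda't+O(t^2)$. The other eigenvalues move by $O(t)$ and stay away from zero. Therefore
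$$S(\cN(\rho_t))-S(\cN^c(\rho_t))=\Big(\frac{193}{337}-\frac12\Big)\,t\log\frac1t+O(t),$$
which is positive for all sufficiently small $t>0$.
\end{proof}

\section{Proof of Lemma \ref{lem-code}}\label{app-code}

We use two standard results.
\begin{itemize}
\item[(a)] \textit{The quantum capacity theorem} (\cite{Devetak}; see \cite{Watrous}, Chapter 8, for the diamond-norm form). If $S(\cN(\rho))>S(\cN^c(\rho))$ for some $\rho$, then for every $\epsilon>0$ there are $r_0$ and channels $\cE_0,\cD_0$ such that $\cD_0\circ\cN^{\otimes r_0}\circ\cE_0$ is within $\epsilon$ of the identity on one qubit in diamond norm.
\item[(b)] \textit{Existence of good codes} \cite{CS}. There is $\kappa>0$ such that, for every $l\ge1$, some stabiliser code encodes one qubit into $l$ qubits and corrects every error on at most $\kappa l$ of them.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem-code}] Put $\epsilon_0=4^{-1/\kappa}$. By Lemma \ref{lem-coh} and (a), fix $r_0$, $\cE_0$ and $\cD_0$ with error less than $\epsilon_0$. Channels whose Choi matrices have entries in $\mathbb Q(i)$ are dense among all channels, so we may take $\cE_0$ and $\cD_0$ of this form. They do not depend on $\delta$.

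We next bound the effect of one layer of the code in (b). Let $\mathit{Enc}$ and $\mathit{Dec}$ be its encoder and decoder, and let $\cM$ be a qubit channel with $\|\cM-\id\|_\diamond\le\epsilon\le1$. For $J\subseteq\{1,\dots,l\}$, let a subscript $J$ mean that a map is applied to each qubit in $J$. Then
$$\cM^{\otimes l}=\sum_J(\cM-\id)_J,\qquad (\cM-\id)_J=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}\cM_{J'}.$$
We have $\mathit{Dec}\circ\cM_{J'}\circ\mathit{Enc}=\id$ whenever $|J'|\le\kappa l$. So the terms with $1\le|J|\le\kappa l$ vanish between $\mathit{Dec}$ and $\mathit{Enc}$, and the term $J=\emptyset$ gives the identity. Each remaining term has diamond norm at most $\epsilon^{\kappa l}$. Hence
$$\|\mathit{Dec}\circ\cM^{\otimes l}\circ\mathit{Enc}-\id\|_\diamond\le2^l\epsilon^{\kappa l}.$$

Start from $\cM=\cD_0\circ\cN^{\otimes r_0}\circ\cE_0$ and apply two layers. The error is at most $2^{-l}$ after the first and at most $2^{l-\kappa l^2}$ after the second. This is at most $\delta$ for some $l$ with $l^2=O(\log(1/\delta))$, and the number of qutrits used is $r=r_0l^2$.

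There are $2^{O(l^2)}$ stabiliser codes of length $l$, so a suitable one can be found by exhaustive search. Its encoder and decoder have Choi matrices over $\mathbb Q(i)$, and all matrices involved have size $2^{O(l^2)}$. The total time is $2^{O(l^2)}=\mathrm{poly}(1/\delta)$.
\end{proof}

\section{Proof of Lemma \ref{lem-stock}}\label{app-stock}

\begin{proof} The argument follows \cite{BMS}. Constant terms do not affect $\ngap^2$, and we drop them. For a polynomial $f$ of degree at most $3$ with $t$ cubic monomials, define a magic circuit $K_f$ as follows. Apply Hadamard gates to $n$ data qubits in state $\ket0$. For each monomial $x_ix_jx_k$, take a block $\ket{\mathit{CCZ}}$ and apply CNOTs from data qubits $i,j,k$ to its three qubits. Apply a controlled-$Z$ gate for each quadratic monomial and a $Z$ gate for each linear one. Finally apply Hadamard gates to the data qubits again.

Let $s\in\{0,1\}^{3t}$ be the outcome on the blocks and $y\in\{0,1\}^n$ the outcome on the data. A block with outcome $(s_1,s_2,s_3)$ contributes the factor $8^{-1/2}(-1)^{(x_i+s_1)(x_j+s_2)(x_k+s_3)}$. Hence $K_f$ has output probabilities
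$$p_f(s,y)=8^{-t}\,\ngap(f+r_{s,y})^2,$$
where $r_{s,y}$ has degree at most $2$ and is efficiently computable from $s$, $y$ and the cubic part of $f$. Let $q_f$ be the distribution produced by the classical algorithm on $K_f$, so that $\sum_{s,y}|q_f(s,y)-p_f(s,y)|\le1/768$.

Given a polynomial $g$ of degree at most $3$, draw $(s,y)$ uniformly and put $f=g+r_{s,y}$. This is well defined because $f$ and $g$ have the same cubic part, and $8^tp_f(s,y)=\ngap(g)^2$. If $g$ is uniform, then $(s,y)$ is uniform conditioned on $f$. So the quantity
$$\theta=\big|8^tq_f(s,y)-\ngap(g)^2\big|$$
has mean at most $2^{-n}/768$. By Markov's inequality, $\theta>2^{-n}/8$ with probability at most $1/96$. By Markov's inequality again, for all but a $1/24$ fraction of $g$ this event has probability at most $1/4$ over $(s,y)$.

It is proved in \cite{BMS} that $\ngap(g)^2\ge2^{-n-1}$ for at least a $1/12$ fraction of $g$. Thus, for at least a $1/24$ fraction of $g$, the number $8^tq_f(s,y)$ approximates $\ngap(g)^2$ with relative error $1/4$, with probability at least $3/4$ over $(s,y)$. Estimate $q_f(s,y)$ by Stockmeyer's theorem, repeat with independent choices of $(s,y)$, and take the median. For these $g$ the result has relative error $1/4+o(1)$ except with exponentially small probability.

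Conjecture \ref{conj} now gives $\mathrm P^{\#\mathrm P}\subseteq\mathrm{BPP}^{\mathrm{NP}}$, and Toda's theorem \cite{Toda} gives $\mathrm{PH}\subseteq\mathrm{BPP}^{\mathrm{NP}}\subseteq\Sigma_3^p$.
\end{proof}

\end{document}
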